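\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wf}{\mathring{W}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The mixing index of affine Demazure crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a tensor product of perfect Kirillov--Reshetikhin crystals of level $l$ of a nonexceptional affine type. We show that the tensor product of an arbitrary Demazure crystal of level $l$ with $B$ is an explicit union of Demazure crystals. We deduce the conjecture of Kuniba, Misra, Okado, Takagi and Uchiyama that the mixing index is at most two, for all these crystals and all dominant weights of level $l$. We also obtain a bijective proof of the coherence theorem for admissible unions of affine Schubert varieties of split classical groups.
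\end{abstract}

\section*{Introduction}
Let $\g$ be an affine Kac--Moody algebra and $\lambda$ a dominant weight of level $l>0$. A perfect crystal $B$ of level $l$ gives isomorphisms
$$B(\lambda)\cong B(\lambda_j)\otimes B^{\otimes j}\qquad(j\geq1),$$
which realize the highest weight crystal $B(\lambda)$ as a set of paths \cite{KMN}. Kuniba, Misra, Okado and Uchiyama \cite{KMOU} asked which paths form a Demazure crystal. They gave conditions on an increasing sequence in the Weyl group under which the corresponding Demazure crystals have the form
$$u_{\lambda_j}\otimes S\otimes B^{\otimes(j-\kappa)},\qquad S\subset B^{\otimes\kappa}.$$
The number $\kappa$ of constrained factors is independent of $j$ and is called the mixing index. Kuniba, Misra, Okado, Takagi and Uchiyama \cite{KMOTU} treated a series of perfect crystals in each classical affine type. They found sequences with $\kappa=1$ when $\lambda$ is a multiple of a level one weight, and conjectured that $\kappa\leq2$ for an arbitrary $\lambda$.

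Arbitrary highest weights were treated for $\widehat{\mathfrak{sl}}_2$ by Foda--Misra--Okado \cite{FMO} and for the symmetric tensors of $\widehat{\mathfrak{sl}}_n$ in \cite{KMOU}. The general results that we know of concern the weight $l\Lambda_0$. Fourier--Schilling--Shimozono \cite{FSS} and Schilling--Tingley \cite{ST} proved that $u_{l\Lambda_0}\otimes B$ is a Demazure crystal when $B$ is a tensor product of perfect Kirillov--Reshetikhin (KR) crystals of level $l$ of nonexceptional type. Naoi \cite{Na2} allowed factors of different levels. For a general $\lambda$ the set $u_\lambda\otimes B$ is not a Demazure crystal.

In this paper we determine this set, and more generally the product of $B$ with any Demazure crystal of level $l$. Let $\g$ be of nonexceptional type, and let
$$B=B^{r_1,lc_{r_1}}\otimes\cdots\otimes B^{r_m,lc_{r_m}},\qquad \varpi=c_{r_1}\varpi_{r_1}+\cdots+c_{r_m}\varpi_{r_m}$$
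(see \S1 for the notation). Let $P_l$ be the set of classical weights of level $l$, let $P_l^+$ be the set of dominant ones, and let $\Wf$ be the finite Weyl group. For $\xi=w\lambda$ with $\lambda\in P_l^+$, we write $\D_\xi$ for the Demazure crystal $B_w(\lambda)$.

\begin{thmA}[=Theorem \ref{main}]
For each $\xi\in P_l$, the path isomorphism identifies
$$\D_\xi\otimes B=\bigcup_{\gamma\in\Wf\varpi}\D_{\xi+l\gamma}.$$
\end{thmA}

For $\gamma\in\Wf\varpi$, a reduced expression of the translation $t_\gamma$ can be repeated periodically, up to a diagram automorphism. This gives an increasing sequence in the Weyl group. The next theorem proves the conjecture for $B$.

\begin{thmB}[=Theorem \ref{mixing}+Theorem \ref{indexone}]
For each $\lambda\in P_l^+$, each $\gamma\in\Wf\varpi$ and each reduced expression of $t_\gamma$, this sequence satisfies the conditions of \cite{KMOU} with mixing index $\kappa\leq2$. We have $\kappa=1$ if and only if $\gamma$ is the only element of $\Wf\varpi$ that is nonpositive on all simple coroots orthogonal to $\lambda_1$.
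\end{thmB}

For a dominant $\xi$, the union in Theorem A is indexed by the maximal elements of the $\varpi$-admissible set. The coherence conjecture of Pappas--Rapoport \cite{PR}, proved by Zhu \cite{Zhu} by geometric methods, computes the cardinality of such unions. Theorem A gives a bijection behind this equality of numbers.

\begin{thmC}[=Corollary \ref{coherence}]
For $\lambda,\mu\in P_l^+$, there is a canonical bijection
$$\bigcup_{\gamma\in\Wf\varpi}\D_{\lambda+l\gamma}\longrightarrow\bigcup_{\gamma\in\Wf\varpi}\D_{\mu+l\gamma}.$$
It shifts classical weights by $\mu-\lambda$, and commutes with $\te_i$ and $\tf_i$ whenever $\pair{\lambda}{h_i}=\pair{\mu}{h_i}=0$.
\end{thmC}

The proof of Theorem A has two steps. For an antidominant $\xi$, we find $\D_\xi$ inside $u_{l\Lambda_0}\otimes B'$ for an auxiliary crystal $B'$, and move $B$ past $B'$ by the combinatorial $R$-matrix. We then show that the antidominant case determines all the others. The exceptional affine types are not treated; see Remark \ref{exceptional}.

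Section one fixes notation, proves an inequality in the Bruhat order, and states the known results that we use. Section two contains the proofs of Theorems A and C. Section three recalls the definition of the mixing index and proves Theorem B.

\section{Preliminaries}
Our references are \cite{Kac} and \cite{Kum} for Kac--Moody algebras, and \cite{FSS} for extended affine Weyl groups.

\subsection{Affine Kac--Moody algebras}
Let $\g$ be of type
$$A_n^{(1)},\ B_n^{(1)},\ C_n^{(1)},\ D_n^{(1)},\ A_{2n-1}^{(2)},\ A_{2n}^{(2)}\ \text{ or }\ D_{n+1}^{(2)}.$$
We number the nodes by $I=\{0,\dots,n\}$ as in \cite{Kac}. Let $h_i$ be the simple coroots and $K=\sum_ia_i^\vee h_i$ the canonical central element. We have $a_0^\vee=1$.

Unless stated otherwise, a weight is an element of the classical weight lattice $P=\bigoplus_i\Z\Lambda_i$, which is dual to $\bigoplus_i\Z h_i$. We denote by $\alpha_i$ the image in $P$ of the $i$-th simple root. For $k\in\Z$, let $P_k$ be the set of $\xi\in P$ with $\pair{\xi}{K}=k$, and let $P_k^+$ be its subset of dominant weights. The weights $\varpi_r=\Lambda_r-a_r^\vee\Lambda_0$ $(r\neq0)$ form a basis of $P_0$. We fix an integer $l>0$.

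A weight $\xi$ is called \emph{antidominant} if $\pair{\xi}{h_i}\leq0$ for all $i\neq0$. No condition is imposed at $i=0$.

\subsection{Weyl group}
Let $W=\langle s_i\mid i\in I\rangle$ and $\Wf=\langle s_i\mid i\neq0\rangle$. The group $W$ acts on $P_0$ through $\Wf$. For a real coroot $h=wh_i$ we set $\alpha_h=w\alpha_i\in P_0$ and $s_h\xi=\xi-\pair{\xi}{h}\alpha_h$.

For $\eta\in P_0$, let $C(\eta)$ be the convex hull of $\Wf\eta$. An antidominant $\eta$ is determined by $C(\eta)$. If $\eta$ and $\eta'$ are antidominant, then $C(\eta)+C(\eta')=C(\eta+\eta')$.

We set $c_r=2$ if $\g$ is untwisted and not simply laced and $\alpha_r$ is short, and $c_r=1$ otherwise. The lattice $M=\bigoplus_{r\neq0}\Z c_r\varpi_r$ is $W$-stable. For $\gamma\in M$, the translation $t_\gamma$ acts on weights and on coroots by
\begin{equation}\label{translation}
t_\gamma\xi=\xi+\pair{\xi}{K}\gamma,\qquad t_\gamma h=h-\pair{\gamma}{h}K.
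\end{equation}
These translations and $\Wf$ generate the extended affine Weyl group $W\rtimes\Sigma$, where $\Sigma$ is a group of diagram automorphisms. In particular, $t_\gamma$ permutes the real coroots, and $\{\gamma\in M\mid t_\gamma\in W\}$ has finite index in $M$. For $x\in W\rtimes\Sigma$ we have $x\gamma\in\Wf\gamma$ and $xt_\gamma x^{-1}=t_{x\gamma}$. The length function satisfies
\begin{equation}\label{length}
\ell(t_{w\gamma})=\ell(t_\gamma)\quad(w\in\Wf),\qquad \ell(t_{j\gamma})=j\,\ell(t_\gamma)\quad(j\geq0).
\end{equation}

\subsection{Bruhat order}
Each $W$-orbit in $P_l$ contains exactly one dominant weight. The \emph{Bruhat order} on $P_l$ is generated by the relations
$$s_h\xi<\xi\qquad\text{for positive real coroots $h$ with }\pair{\xi}{h}<0.$$
On the orbit of $\lambda\in P_l^+$, it is the usual Bruhat order on $W/W_\lambda$. Let $\ell(\xi)$ be the length of the shortest $w\in W$ with $\xi=w\lambda$. If $\pair{\xi}{h_i}>0$, then $\ell(s_i\xi)=\ell(\xi)+1$. If $\pair{\xi}{h_i}\leq0$, then the set $\{\zeta\mid\zeta\leq\xi\}$ is $s_i$-stable. We set
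$$\sigma_i\xi=\begin{cases}s_i\xi&(\pair{\xi}{h_i}\geq0),\\ \xi&(\pair{\xi}{h_i}\leq0).\end{cases}$$

\begin{lem}\label{rankone}
Let $\xi\in P_l$ and $\gamma\in M$. Let $h$ be a positive real coroot with $\pair{\xi}{h}\leq0$ and $\pair{\gamma}{h}\leq0$. Then
$$s_h\xi+l\gamma\leq\xi+l\gamma\quad\text{and}\quad\xi+ls_h\gamma\leq\xi+l\gamma.$$
\end{lem}
\begin{proof}
Set $a=-\pair{\xi}{h}$, $b=-l\pair{\gamma}{h}$ and $\zeta=\xi+l\gamma$. For $k\geq0$, the element
$$h(k)=t_{k\gamma}h=h+\frac{kb}{l}K$$
is a positive real coroot, and $\alpha_{h(k)}=\alpha_h$. Since $\pair{\zeta}{h(1)}=-a\leq0$, we have
$$\zeta\geq s_{h(1)}\zeta=\zeta+a\alpha_h=s_h\xi+l\gamma.$$

The second inequality is trivial if $b=0$. Suppose that $b>0$, and choose $k\geq1$ with $a\leq kb\leq a+b$. Then $\pair{\zeta}{h(k)}=kb-a-b\leq0$, so
$$\zeta\geq\zeta':=s_{h(k)}\zeta=\zeta+(a+b-kb)\alpha_h.$$
Moreover $\pair{\zeta'}{h(k-1)}=a-kb\leq0$, so
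$$\zeta'\geq s_{h(k-1)}\zeta'=\zeta+b\alpha_h=\xi+ls_h\gamma.\qedhere$$
\end{proof}

\begin{cor}\label{maximum}
Let $\xi\in P_l$ and $\gamma\in M$ satisfy one of the following conditions:
\begin{enumerate}
\item[$(1)$] $\xi$ and $\gamma$ are antidominant;
\item[$(2)$] $\xi=\lambda+jl\gamma$ with $\lambda\in P_l^+$ and $j\geq1$.
\end{enumerate}
Then $\xi+l\gamma'\leq\xi+l\gamma$ for all $\gamma'\in\Wf\gamma$.
\end{cor}
\begin{proof}
Let $\gamma'\neq\gamma$. In case (1), there is $i\neq0$ with $\pair{\gamma'}{h_i}>0$. Lemma \ref{rankone} applied to $s_i\gamma'$ gives $\xi+l\gamma'\leq\xi+ls_i\gamma'$. After finitely many such steps we reach $\gamma$.

In case (2), the weights $\gamma$ and $\gamma'$ do not lie in a common closed chamber of $\Wf$. Hence there is a real coroot $h$ with $\pair{\gamma}{h}<0<\pair{\gamma'}{h}$. Replacing $h$ by $t_{k\gamma}h$ does not change these pairings. By \eqref{translation}, we may therefore assume that $h$ is positive and $t_{-\gamma}h$ is negative. Then
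$$\pair{\xi}{h}\leq\pair{\lambda+l\gamma}{h}=\pair{\lambda}{t_{-\gamma}h}\leq0.$$
Lemma \ref{rankone} applied to $s_h\gamma'$ gives $\xi+l\gamma'\leq\xi+ls_h\gamma'$. For a $\Wf$-invariant Euclidean metric, $s_h\gamma'$ is strictly closer to $\gamma$ than $\gamma'$ is. So we again reach $\gamma$ after finitely many steps.
\end{proof}

\subsection{Demazure crystals}
All crystals are crystals of integrable $U_q'(\g)$-modules. We use Kashiwara's tensor product rule: $\tf_i$ acts on the first factor of $b_1\otimes b_2$ if $\varphi_i(b_1)>\varepsilon_i(b_2)$, and on the second factor otherwise. Let $B(\lambda)$ be the highest weight crystal with highest element $u_\lambda$. It has no nontrivial automorphism. So a crystal isomorphic to $B(\lambda)$ is canonically identified with it, and we make such identifications throughout.

The \emph{top} and the \emph{bottom} of an $i$-string are its elements killed by $\te_i$ and by $\tf_i$, respectively. For a subset $S$ of a crystal, we set $\F_iS=\bigcup_{k\geq0}\tf_i^{\,k}S\setminus\{0\}$.

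\begin{defi}
A subset $S$ of a crystal has the string property if, for each $i\in I$ and each $i$-string $R$, the set $S\cap R$ is empty, or consists of the top of $R$, or equals $R$.
\end{defi}

A union of subsets with the string property has the string property. If $S$ has the string property, then $\F_iS$ is the union of the $i$-strings whose tops lie in $S$.

\begin{thm}[\cite{Kas}; see also \cite{Kum} Chapter VIII]\label{demazure}
Let $\lambda\in P_l^+$. There are finite subsets $\D_\xi\subset B(\lambda)$ $(\xi\in W\lambda)$ with the following properties:
\begin{enumerate}
\item[$(1)$] $\D_\lambda=\{u_\lambda\}$ and $\F_i\D_\xi=\D_{\sigma_i\xi}$;
\item[$(2)$] $\D_\xi$ has the string property and contains an element of weight $\xi$;
\item[$(3)$] $\D_\zeta\subset\D_\xi$ if and only if $\zeta\leq\xi$.
\end{enumerate}
\end{thm}

These are the Demazure crystals. We also write $B_w(\lambda)=\D_{w\lambda}$. The next lemma is a standard tool in this subject (cf. \cite{KMOU,Na2}).

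\begin{lem}\label{tensor}
Let $C$ and $C'$ be crystals, and let $S\subset C$ have the string property. Then $S\otimes C'$ has the string property, and $\F_i(S\otimes C')=(\F_iS)\otimes C'$ for each $i\in I$.
\end{lem}
\begin{proof}
Fix $i$. It suffices to work inside $R\otimes C'$ for an $i$-string $R$ of $C$. The only nontrivial case is $S\cap R=\{c\}$, where $c$ is the top of $R$. The top of each $i$-string of $R\otimes C'$ has the form $c\otimes b$ with $\varepsilon_i(b)\leq\varphi_i(c)$. This proves the second assertion. If $\varepsilon_i(b)<\varphi_i(c)$, then only the top of that string lies in $c\otimes C'$. If $\varepsilon_i(b)=\varphi_i(c)$, then the whole string does.
\end{proof}

\begin{lem}\label{hull}
Let $\xi=l\Lambda_0+\eta\in P_l$ be antidominant. Then the convex hull of the weights of $\D_\xi$ is $l\Lambda_0+C(\eta)$.
\end{lem}
\begin{proof}
The set $\D_\xi$ is stable under $\te_i$ and $\tf_i$ for $i\neq0$. Hence its weights include $\Wf\xi$, which gives one inclusion.

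For any $\xi\in P_l$, the weights of $\D_\xi$ lie in the convex hull of $\{\zeta\mid\zeta\leq\xi\}$. This follows by induction on $\ell(\xi)$: if $\pair{\xi}{h_i}<0$, then each weight of $\D_\xi$ lies between $\nu$ and $s_i\nu$ for a weight $\nu$ of $\D_{s_i\xi}$.

It remains to see that the points of $P_l$ in $l\Lambda_0+C(\eta)$ form a lower set for the Bruhat order. Let $\zeta=l\Lambda_0+\eta'$ be such a point, and let $h$ be a positive real coroot with $a:=-\pair{\zeta}{h}>0$. Since $\pair{\Lambda_0}{h}\geq0$, we have $a\leq-\pair{\eta'}{h}$. So $s_h\zeta-l\Lambda_0=\eta'+a\alpha_h$ lies between $\eta'$ and $s_h\eta'$, and hence in $C(\eta)$.
\end{proof}

\begin{defi}
A subset $S$ of a crystal $C$ is called excellent if $C$ is a direct sum of highest weight crystals and every nonempty intersection of $S$ with a connected component of $C$ is a Demazure crystal.
\end{defi}

By Theorem \ref{demazure} (1), the operators $\F_i$ preserve excellent subsets.

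\begin{thm}[\cite{LLM}, \cite{Jos}]\label{joseph}
Let $\lambda,\mu$ be dominant weights and $w\in W$. Then $u_\mu\otimes B_w(\lambda)$ is an excellent subset of $B(\mu)\otimes B(\lambda)$.
\end{thm}

\subsection{Kirillov--Reshetikhin crystals}\label{KRsection}
The KR crystals $B^{r,s}$ $(r\neq0,\ s\geq1)$ exist in all the types under consideration \cite{OS}. They are finite, and the convex hull of the weights of $B^{r,s}$ is $C(s\varpi_r)$. Some of the papers cited below use the opposite order of tensor factors; we state their results in our convention.

\begin{thm}[see \cite{KMN}, \cite{LOS}, \cite{Na2}]\label{rmatrix}
The following hold:
\begin{enumerate}
\item[$(1)$] There is an isomorphism of crystals $B^{r,s}\otimes B^{r',s'}\cong B^{r',s'}\otimes B^{r,s}$;
\item[$(2)$] For $\tau\in\Sigma$, the crystal obtained from $B^{r,s}$ by relabelling its arrows and weights by $\tau$ is isomorphic to $B^{r,s}$.
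\end{enumerate}
\end{thm}

For the rest of the paper, we fix $m\geq1$ and $r_1,\dots,r_m\in I\setminus\{0\}$, and set
$$B=B^{r_1,lc_{r_1}}\otimes\cdots\otimes B^{r_m,lc_{r_m}},\qquad\varpi=\sum_{k=1}^mc_{r_k}\varpi_{r_k}\in M.$$
The factors of $B$ are perfect of level $l$, and every perfect KR crystal of level $l$ can occur as a factor \cite{FOS}. The convex hull of the weights of $B$ is $C(l\varpi)$.

\begin{thm}[\cite{KMN} and \cite{FOS} for (1), \cite{FSS} and \cite{ST} for (2)]\label{perfect}
The following hold:
\begin{enumerate}
\item[$(1)$] For each $\lambda\in P_l^+$, there is $\lambda^+\in P_l^+$ such that $B(\lambda)\otimes B\cong B(\lambda^+)$;
\item[$(2)$] We have $(l\Lambda_0)^+=l\Lambda_{\tau(0)}$ for some $\tau\in\Sigma$, and $u_{l\Lambda_0}\otimes B$ is a Demazure crystal in $B(l\Lambda_{\tau(0)})$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Na1}, with the path realization of \cite{NS}]\label{naoi}
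Suppose that $\g$ is untwisted, and let $B'$ be a tensor product of crystals of the form $B^{r,1}$. Then $u_{\Lambda_0}\otimes B'$ is an excellent subset of $B(\Lambda_0)\otimes B'$.
\end{thm}

\begin{cor}\label{auxiliary}
Let $B'$ be a tensor product of crystals of the form $B^{r,1}$, and let $\Lambda=\Lambda_{\tau(0)}$ with $\tau\in\Sigma$. Then $u_{l\Lambda}\otimes B'$ is an excellent subset of $B(l\Lambda)\otimes B'$.
\end{cor}
\begin{proof}
Suppose first that $l=1$ and $\tau=1$. If $\g$ is untwisted, this is Theorem \ref{naoi}. If $\g$ is twisted, then all $c_r$ equal $1$, and this is Theorem \ref{perfect} at level one. The case of $l=1$ and arbitrary $\tau$ follows from Theorem \ref{rmatrix} (2).

For $l>1$, the crystal $B(l\Lambda)\otimes B'$ is a union of connected components of $B((l-1)\Lambda)\otimes B(\Lambda)\otimes B'$. Our subset corresponds to $u_{(l-1)\Lambda}\otimes(u_\Lambda\otimes B')$, which is excellent by Theorem \ref{joseph}.
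\end{proof}

\section{Tensor products with perfect crystals}
Fix $\lambda\in P_l^+$. For $\xi\in W\lambda$, we compare the two sets
$$E_\xi=\D_\xi\otimes B,\qquad A_\xi=\bigcup_{\gamma\in\Wf\varpi}\D_{\xi+l\gamma}.$$
The first is a subset of $B(\lambda^+)$. We denote by $\varpi_-$ the antidominant element of $\Wf\varpi$.

\subsection{Action of the operators $\F_i$}
\begin{defi}
A Demazure family is a collection $(X_\xi)_{\xi\in W\lambda}$ of finite subsets of one highest weight crystal of level $l$ such that each $X_\xi$ has the string property and $\F_iX_\xi=X_{\sigma_i\xi}$ for all $i\in I$ and $\xi\in W\lambda$.
\end{defi}

\begin{prop}\label{families}
The weights $\xi+l\gamma$ $(\xi\in W\lambda,\ \gamma\in\Wf\varpi)$ lie in a single $W$-orbit. Both $(E_\xi)$ and $(A_\xi)$ are Demazure families.
\end{prop}
\begin{proof}
The assertion on $(E_\xi)$ follows from Theorem \ref{demazure} and Lemma \ref{tensor}.

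Fix $i\in I$. Let $\xi\in W\lambda$ and $\gamma\in\Wf\varpi$ satisfy $\pair{\xi}{h_i}\leq0$ and $\pair{\gamma}{h_i}\leq0$, and set $\zeta=\xi+l\gamma$. By Lemma \ref{rankone}, the three weights
$$s_i\xi+l\gamma,\qquad\xi+ls_i\gamma,\qquad s_i\xi+ls_i\gamma=s_i\zeta$$
are all $\leq\zeta$. In particular they lie in $W\zeta$. Thus applying a simple reflection to either summand of $\xi+l\gamma$ never changes its $W$-orbit. This proves the first assertion, and shows that all $A_\xi$ lie in one highest weight crystal.

By Theorem \ref{demazure}, we have $\F_i\D_{s_i\zeta}=\F_i\D_\zeta=\D_\zeta$, and therefore
\begin{align*}
\D_{\xi+l\gamma}\cup\D_{\xi+ls_i\gamma}&=\D_\zeta,\\
\F_i\bigl(\D_{s_i\xi+l\gamma}\cup\D_{s_i\xi+ls_i\gamma}\bigr)&=\D_\zeta.
\end{align*}
Taking the union over all $\gamma$ with $\pair{\gamma}{h_i}\leq0$ gives $\F_iA_{s_i\xi}=\F_iA_\xi=A_\xi$. Finally, a union of Demazure crystals has the string property.
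\end{proof}

\subsection{Antidominant case}
The following proposition is a crystal counterpart of the Steinberg type decomposition of Demazure modules in \cite{CSVW}.

\begin{prop}\label{antidominant}
Let $\xi\in W\lambda$ be antidominant. Then $\xi+l\varpi_-\in W\lambda^+$, and
$$E_\xi=\D_{\xi+l\varpi_-}=A_\xi.$$
\end{prop}
\begin{proof}
The second equality follows from Corollary \ref{maximum} (1). We prove the first.

Write $\xi=l\Lambda_0+\eta$. Let $\sum_rm_r\varpi_r$ be the element of $\Wf\eta$ with all $m_r\geq0$, and set $B'=\bigotimes_r(B^{r,1})^{\otimes m_r}$. The convex hull of the weights of $B'$ is $C(\eta)$. In particular there is $b\in B'$ of weight $\eta$. Let $C$ be the connected component of $B(l\Lambda_0)\otimes B'$ that contains $u_{l\Lambda_0}\otimes b$. By Corollary \ref{auxiliary}, $C$ is a highest weight crystal and
$$C\cap(u_{l\Lambda_0}\otimes B')=\D_\zeta$$
for some $\zeta=l\Lambda_0+\eta'\in P_l$.

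This set is stable under $\F_i$ for $i\neq0$, so $\zeta$ is antidominant. Since $\eta'$ is a weight of $B'$, we have $\eta'\in C(\eta)$. Since $\xi$ is a weight of $\D_\zeta$, Lemma \ref{hull} gives $\eta\in C(\eta')$. Hence $\zeta=\xi$ and $C\cong B(\lambda)$. By Theorem \ref{perfect} (1), $C\otimes B$ is a connected component of $B(l\Lambda_0)\otimes B'\otimes B$, and
\begin{equation}\label{intersection}
E_\xi=(C\otimes B)\cap(u_{l\Lambda_0}\otimes B'\otimes B).
\end{equation}

Theorems \ref{rmatrix} (1) and \ref{perfect} (2) give isomorphisms
$$B(l\Lambda_0)\otimes B'\otimes B\cong B(l\Lambda_0)\otimes B\otimes B'\cong B(l\Lambda_{\tau(0)})\otimes B'.$$
They carry $u_{l\Lambda_0}\otimes B'\otimes B$ onto $\D\otimes B'$, where $\D=\F_{j_1}\cdots\F_{j_k}\{u_{l\Lambda_{\tau(0)}}\}$ is a Demazure crystal. By Lemma \ref{tensor},
$$\D\otimes B'=\F_{j_1}\cdots\F_{j_k}(u_{l\Lambda_{\tau(0)}}\otimes B').$$
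This set is excellent by Corollary \ref{auxiliary}. It follows from \eqref{intersection} that $E_\xi=\D_{\zeta'}$ for some $\zeta'\in W\lambda^+$.

The set $E_\xi$ is stable under $\F_i$ for $i\neq0$, so $\zeta'$ is antidominant. By Lemma \ref{hull}, the convex hull of the weights of $E_\xi$ is
$$l\Lambda_0+C(\eta)+C(l\varpi_-)=l\Lambda_0+C(\eta+l\varpi_-).$$
Applying the same lemma to $\zeta'$, we obtain $\zeta'=\xi+l\varpi_-$.
\end{proof}

\subsection{Uniqueness of Demazure families}
The operators $\F_i$ are far from injective. Nevertheless, a Demazure family can be recovered from its antidominant members.

\begin{prop}\label{uniqueness}
Let $(X_\xi)$ and $(Y_\xi)$ be Demazure families in the same highest weight crystal. If $X_\xi=Y_\xi$ for all antidominant $\xi\in W\lambda$, then $X_\xi=Y_\xi$ for all $\xi\in W\lambda$.
\end{prop}
\begin{proof}
The sets $X_\xi\cup Y_\xi$ form a Demazure family. Comparing each given family with this one, we may assume that $X_\xi\subset Y_\xi$ for all $\xi$. Set $Z_\xi=Y_\xi\setminus X_\xi$. By the string property,
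\begin{equation}\label{difference}
Z_{\sigma_i\xi}\text{ is the union of the $i$-strings whose tops lie in }Z_\xi.
\end{equation}
In particular, it suffices to show that $Z_\lambda$ is empty.

Lift the weights of the ambient highest weight crystal to the affine weight lattice. For an element $p$, let $N(p)$ be the square of its lifted weight with respect to the invariant bilinear form. On an $i$-string the function $N$ is strictly convex, and it takes the same value at the top and at the bottom. We call $p\in Z_\xi$ \emph{leading} if the pair $(N(p),\ell(\wt\,p))$ is lexicographically maximal on $Z_\xi$.

\medskip
\noindent\emph{Claim.} If $Z_\xi$ has a leading element $p$ of weight $\nu$ and $\pair{\nu}{h_i}>0$, then $Z_{\sigma_i\xi}$ has a leading element of weight $s_i\nu$.
\medskip

Let $R$ be the $i$-string through $p$ and let $p^\flat$ be its bottom. We have $p^\flat\neq p$. If $p$ is not the top of $R$, then $N(p^\flat)>N(p)$. If $p$ is the top, then $N(p^\flat)=N(p)$ and $\ell(\wt\,p^\flat)=\ell(\nu)+1$. In both cases $p^\flat\notin Z_\xi$, because $p$ is leading.

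Since $p\notin X_\xi$, the string property of $X_\xi$ gives $p^\flat\notin X_\xi$. Hence $p^\flat\notin Y_\xi$. As $p\in Y_\xi$, the string property of $Y_\xi$ now shows that $p$ is the top of $R$. So $p^\flat$ has weight $s_i\nu$, and $p^\flat\in Z_{\sigma_i\xi}$ by \eqref{difference}.

Let $q\in Z_{\sigma_i\xi}$, and let $q'\in Z_\xi$ be the top of its $i$-string. Then
$$N(q)\leq N(q')\leq N(p)=N(p^\flat).$$
If equality holds throughout, then $q$ is the top or the bottom of its string, and
$$\ell(\wt\,q)\leq\ell(\wt\,q')+1\leq\ell(\nu)+1=\ell(\wt\,p^\flat).$$
Thus $p^\flat$ is leading, and the claim is proved.

\medskip
Suppose that $Z_\lambda$ is not empty, and let $\nu\in P_l$ be the weight of a leading element. The real coroots restrict to finitely many nonzero linear forms on $P_0\otimes\R$. So we can choose $\theta\in P\otimes\R$ of level $l$ such that $\pair{\theta}{h_i}>0$ for all $i\in I$ and $\pair{\nu-\theta}{h}\neq0$ for all real coroots $h$. Choose $\beta\in M$ with $t_\beta\in W$ such that $\beta$ and $\nu-\theta$ have the same sign on every real coroot. After replacing $\beta$ by a large multiple, we may assume that
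\begin{equation}\label{deep}
\nu+l\beta,\quad\lambda+l\beta,\quad\beta\quad\text{have the same sign on each coroot of }\Wf.
\end{equation}

Let $t_\beta=s_{j_k}\cdots s_{j_1}$ be a reduced expression. For $1\leq a\leq k$, the coroot $h=s_{j_1}\cdots s_{j_{a-1}}h_{j_a}$ is positive and $t_\beta h$ is negative. By \eqref{translation}, this forces $\pair{\beta}{h}>0$. Hence $\pair{\nu}{h}>\pair{\theta}{h}>0$. We also have $\pair{\lambda}{h}\geq0$. In other words,
$$\pair{s_{j_{a-1}}\cdots s_{j_1}\nu}{h_{j_a}}>0,\qquad\pair{s_{j_{a-1}}\cdots s_{j_1}\lambda}{h_{j_a}}\geq0.$$
Applying the claim for $j_1,\dots,j_k$ in turn, we see that $Z_{\lambda+l\beta}$ has a leading element of weight $\nu+l\beta$.

Finally, let $w\in\Wf$ be the element for which $w\beta$ is antidominant. By \eqref{deep}, the claim applies at each step of a reduced expression of $w$. Therefore $Z_{w(\lambda+l\beta)}$ is not empty. But $w(\lambda+l\beta)$ is antidominant, which contradicts the hypothesis.
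\end{proof}

\subsection{General case}
\begin{thm}\label{main}
Let $\lambda\in P_l^+$ and $\xi\in W\lambda$. Then $\xi+l\gamma\in W\lambda^+$ for all $\gamma\in\Wf\varpi$, and the isomorphism $B(\lambda)\otimes B\cong B(\lambda^+)$ identifies
$$\D_\xi\otimes B=\bigcup_{\gamma\in\Wf\varpi}\D_{\xi+l\gamma}.$$
\end{thm}
\begin{proof}
The orbit $W\lambda$ contains an antidominant weight. So Propositions \ref{families} and \ref{antidominant} give the first assertion. They also show that $(E_\xi)$ and $(A_\xi)$ are Demazure families in $B(\lambda^+)$ that agree for antidominant $\xi$. Proposition \ref{uniqueness} completes the proof.
\end{proof}

\begin{cor}\label{product}
Let $\lambda\in P_l^+$ and $\gamma\in\Wf\varpi$. The following hold:
\begin{enumerate}
\item[$(1)$] $\D_{\lambda+l\gamma}\subset u_\lambda\otimes B$;
\item[$(2)$] $\D_{\lambda+jl\gamma}=\D_{\lambda+l\gamma}\otimes B^{\otimes(j-1)}$ for all $j\geq1$.
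\end{enumerate}
\end{cor}
\begin{proof}
Assertion (1) follows from Theorem \ref{main} for $\xi=\lambda$. For $j\geq1$, Theorem \ref{main} and Corollary \ref{maximum} (2) give $\D_{\lambda+jl\gamma}\otimes B=\D_{\lambda+(j+1)l\gamma}$. This proves (2) by induction.
\end{proof}

\begin{cor}\label{coherence}
For $\lambda,\mu\in P_l^+$, the rule $u_\lambda\otimes b\mapsto u_\mu\otimes b$ $(b\in B)$ defines a bijection
$$\bigcup_{\gamma\in\Wf\varpi}\D_{\lambda+l\gamma}\longrightarrow\bigcup_{\gamma\in\Wf\varpi}\D_{\mu+l\gamma}.$$
It shifts weights by $\mu-\lambda$, and commutes with $\te_i$ and $\tf_i$ whenever $\pair{\lambda}{h_i}=\pair{\mu}{h_i}=0$.
\end{cor}
\begin{proof}
By Theorem \ref{main}, the two unions are $u_\lambda\otimes B$ and $u_\mu\otimes B$. If $\pair{\lambda}{h_i}=0$, then $\te_i$ and $\tf_i$ act on $u_\lambda\otimes b$ through $b$.
\end{proof}

\begin{remark}\normalfont
Suppose that $\g$ is untwisted. Then $M$ is the coweight lattice, and $\varpi$ can be any nonzero dominant coweight. The cardinality of a union of Demazure crystals in $B(\lambda^+)$ is the dimension of the space of sections of the corresponding line bundle on the union of the Schubert varieties. For $\mu=l\Lambda_0$, the right-hand union is a single Demazure crystal, attached to a Schubert variety in the affine Grassmannian. So the equality of cardinalities in Corollary \ref{coherence} is the coherence theorem \cite{PR,Zhu} for split classical groups. That equality is due to Zhu. Our proof does not use it.
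\end{remark}

\section{Mixing index}
\subsection{Definition}
Fix $\lambda\in P_l^+$ and $\gamma\in\Wf\varpi$. Write $t_\gamma=v\tau$ with $v\in W$ and $\tau\in\Sigma$. For $\mu\in P_l^+$ we have $\mu+l\gamma=v\tau\mu$, so $\mu^+=\tau\mu$ by Theorem \ref{main}. Hence the weights in the path realization of $B(\lambda)$ are $\lambda_j=\tau^{-j}\lambda$ $(j\geq0)$. We have
$$B(\lambda_{j-1})=B(\lambda_j)\otimes B,\qquad u_{\lambda_{j-1}}=u_{\lambda_j}\otimes\bar b_j\qquad(j\geq1),$$
where $(\bar b_j)_{j\geq1}$ is the ground state path.

We recall the conditions of \cite{KMOU}. Let $d\geq1$, and let $i_a^{(j)}\in I$ be given for $j\geq1$ and $1\leq a\leq d$. Define $w^{(0)}=1$ and
$$w^{(k)}=s_{i_a^{(j)}}w^{(k-1)}\qquad\text{for }k=(j-1)d+a.$$
Define subsets $B_a^{(j)}\subset B$ and $B_a^{(j+1,j)}\subset B\otimes B$ by
\begin{align*}
B_0^{(j)}&=\{\bar b_j\},&B_a^{(j)}&=\F_{i_a^{(j)}}B_{a-1}^{(j)},\\
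B_0^{(j+1,j)}&=\bar b_{j+1}\otimes B_d^{(j)},&B_a^{(j+1,j)}&=\F_{i_a^{(j+1)}}B_{a-1}^{(j+1,j)}.
\end{align*}

\begin{defi}[\cite{KMOU}]\label{defmixing}
Suppose that the following two conditions hold:
\begin{enumerate}
\item[$(a)$] $w^{(k)}>w^{(k-1)}$ for all $k\geq1$;
\item[$(b)$] $\pair{\lambda_j}{h_i}\leq\varepsilon_i(b)$ for $i=i_a^{(j)}$ and all $b\in B_{a-1}^{(j)}$, $j\geq1$, $1\leq a\leq d$.
\end{enumerate}
The sequence $(w^{(k)})$ has mixing index $1$ if $B_d^{(j)}=B$ for all $j\geq1$. It has mixing index at most $2$ if
\begin{enumerate}
\item[$(c)$] $B_d^{(j+1,j)}=B_d^{(j+1)}\otimes B$ for all $j\geq1$.
\end{enumerate}
\end{defi}

We now choose a reduced expression $v=s_{i_d}\cdots s_{i_1}$, so that $d=\ell(t_\gamma)$, and set
\begin{equation}\label{sequence}
i_a^{(j)}=\tau^{1-j}(i_a).
\end{equation}
This sequence depends neither on $\lambda$ nor on $l$.

\subsection{Upper bound}
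\begin{lem}\label{confined}
Let $S$ be a subset of a crystal $C$, and let $\mu\in P_l^+$ and $i\in I$. Suppose that $\F_i(u_\mu\otimes S)\subset u_\mu\otimes C$. Then $\pair{\mu}{h_i}\leq\varepsilon_i(b)$ for all $b\in S$, and $\F_i(u_\mu\otimes S)=u_\mu\otimes\F_iS$.
\end{lem}
\begin{proof}
If $\pair{\mu}{h_i}>\varepsilon_i(b)$, then $\tf_i(u_\mu\otimes b)=\tf_iu_\mu\otimes b$ is nonzero and lies outside $u_\mu\otimes C$. This proves the inequality. The inequality implies $\tf_i^{\,k}(u_\mu\otimes b)=u_\mu\otimes\tf_i^{\,k}b$ for all $k\geq0$.
\end{proof}

\begin{thm}\label{mixing}
For each $\lambda\in P_l^+$, the sequence \eqref{sequence} has mixing index at most $2$. For $k=(j-1)d+a$ with $1\leq a\leq d$, we have
$$B_{w^{(k)}}(\lambda)=\begin{cases}u_{\lambda_1}\otimes B_a^{(1)}&(j=1),\\ u_{\lambda_j}\otimes B_a^{(j,j-1)}\otimes B^{\otimes(j-2)}&(j\geq2).\end{cases}$$
\end{thm}
\begin{proof}
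We set
$$\gamma_j=\tau^{1-j}\gamma\in\Wf\varpi,\qquad v_{j,a}=s_{i_a^{(j)}}\cdots s_{i_1^{(j)}},\qquad v_j=v_{j,d}.$$
Then $v_j=\tau^{1-j}v\tau^{j-1}=t_{\gamma_j}\tau^{-1}$. Since $\tau^{-1}t_{\gamma_j}=t_{\gamma_{j+1}}\tau^{-1}$, we obtain
\begin{equation}\label{powers}
v_{j+1}v_j=t_{2\gamma_{j+1}}\tau^{-2},\qquad w^{(jd)}=v_j\cdots v_1=t_{j\gamma_j}\tau^{-j}.
\end{equation}
By \eqref{length}, the length of $w^{(jd)}$ is $jd$. This proves condition $(a)$.

Next we prove $(b)$. We have $v_j\lambda_{j-1}=\lambda_j+l\gamma_j$. So Corollary \ref{product} (1) gives
$$B_{v_{j,a}}(\lambda_{j-1})\subset B_{v_j}(\lambda_{j-1})\subset u_{\lambda_j}\otimes B\qquad(0\leq a\leq d).$$
By Lemma \ref{confined} and induction on $a$, condition $(b)$ holds and
\begin{equation}\label{onefactor}
B_{v_{j,a}}(\lambda_{j-1})=u_{\lambda_j}\otimes B_a^{(j)}.
\end{equation}

We turn to $(c)$. By \eqref{powers}, we have $v_{j+1}v_j\lambda_{j-1}=\lambda_{j+1}+2l\gamma_{j+1}$. Corollary \ref{product} (2) and \eqref{onefactor} give
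\begin{equation}\label{twoblocks}
B_{v_{j+1}v_j}(\lambda_{j-1})=B_{v_{j+1}}(\lambda_j)\otimes B=u_{\lambda_{j+1}}\otimes B_d^{(j+1)}\otimes B.
\end{equation}
In particular, all the sets $B_{v_{j+1,a}v_j}(\lambda_{j-1})$ lie in $u_{\lambda_{j+1}}\otimes B\otimes B$. For $a=0$, this set is $u_{\lambda_{j+1}}\otimes B_0^{(j+1,j)}$ by \eqref{onefactor}. Applying Lemma \ref{confined} with $C=B\otimes B$, we obtain by induction on $a$
\begin{equation}\label{twofactors}
B_{v_{j+1,a}v_j}(\lambda_{j-1})=u_{\lambda_{j+1}}\otimes B_a^{(j+1,j)}.
\end{equation}
Comparing the case $a=d$ with \eqref{twoblocks} proves $(c)$.

It remains to prove the formula. For $j=1$ it is \eqref{onefactor}. For $j\geq2$, equation \eqref{powers} and Corollary \ref{product} (2) give
$$B_{w^{((j-1)d)}}(\lambda)=\D_{\lambda_{j-1}+(j-1)l\gamma_{j-1}}=B_{v_{j-1}}(\lambda_{j-2})\otimes B^{\otimes(j-2)}.$$
Apply $\F_{i_1^{(j)}},\dots,\F_{i_a^{(j)}}$ in this order. The formula follows from Lemma \ref{tensor} and \eqref{twofactors}.
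\end{proof}

\subsection{Mixing index one}
For $\mu\in P_l^+$, we set $J(\mu)=\{i\in I\mid\pair{\mu}{h_i}=0\}$ and
$$\Gamma(\mu)=\{\gamma'\in\Wf\varpi\mid\pair{\gamma'}{h_i}\leq0\text{ for all }i\in J(\mu)\}.$$

\begin{lem}\label{components}
The maximal elements of $\mu+l\Wf\varpi$ for the Bruhat order are the weights $\mu+l\gamma'$ with $\gamma'\in\Gamma(\mu)$.
\end{lem}
\begin{proof}
If $\pair{\gamma'}{h_i}>0$ for some $i\in J(\mu)$, then $\mu+l\gamma'<s_i(\mu+l\gamma')=\mu+ls_i\gamma'$. So every maximal element comes from $\Gamma(\mu)$.

Let $\gamma'\in\Gamma(\mu)$. By \eqref{translation}, the coroot $t_{\gamma'}h_i$ is positive for all $i\in J(\mu)$. Hence $t_{\gamma'}$ is the shortest element of $t_{\gamma'}W_\mu$, and $\ell(\mu+l\gamma')=\ell(t_{\gamma'})$. By \eqref{length}, this number is independent of $\gamma'$. So the weights coming from $\Gamma(\mu)$ are pairwise incomparable, and all of them are maximal.
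\end{proof}

\begin{thm}\label{indexone}
The sequence \eqref{sequence} has mixing index $1$ if and only if $\Gamma(\lambda_1)=\{\gamma\}$. In particular, its mixing index is exactly $2$ when $\lambda$ is regular.
\end{thm}
\begin{proof}
By \eqref{onefactor} and Theorem \ref{main}, we have $B_d^{(j)}=B$ if and only if $\lambda_j+l\gamma_j$ is the largest element of $\lambda_j+l\Wf\varpi$. By Lemma \ref{components}, this means $\Gamma(\lambda_j)=\{\gamma_j\}$. Since $(\lambda_j,\gamma_j)=\tau^{1-j}(\lambda_1,\gamma)$, the condition is independent of $j$. If $\lambda$ is regular, then $\Gamma(\lambda_1)=\Wf\varpi$ has more than one element.
\end{proof}

\begin{remark}\normalfont
For example, let $\g$ be of type $A_1^{(1)}$, and take $\lambda=\Lambda_0+\Lambda_1$ and $B=B^{1,2}$. Then $\lambda^+=\lambda$, and the weights $\lambda\pm2\varpi_1$ are $s_0\lambda$ and $s_1\lambda$. Theorem \ref{main} says that
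$$u_\lambda\otimes B=\{u_\lambda,\tf_0u_\lambda,\tf_1u_\lambda\}=B_{s_0}(\lambda)\cup B_{s_1}(\lambda).$$
This is not a Demazure crystal. On the other hand, $B_{s_1}(\lambda)\otimes B$ is the six-element Demazure crystal $B_{s_1s_0}(\lambda)$.
\end{remark}

\begin{remark}\label{exceptional}\normalfont
The assumption that $\g$ is nonexceptional enters only through the results quoted in \S\ref{KRsection}. The arguments of \S2 and \S3 apply to a perfect crystal of exceptional type for which those statements hold. We do not prove them in exceptional types.
\end{remark}

\end{document}
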